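\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\NN}{\mathcal N}
\newcommand{\OO}{\mathcal O}
\newcommand{\PP}{\mathcal P}
\newcommand{\rmd}{\mathrm d}
\newcommand{\rme}{\mathrm e}
\newcommand{\rmi}{\mathrm i}
\newcommand{\fs}{\mathrm{FS}}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Int}{Int}

\begin{document}

\title[Line bundles and the Weinstein conjecture]
{Line bundles, B\'ezout's theorem, and the strong Weinstein conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Suhr and Zehmisch on
null-homologous Reeb links in the concave boundary of a symplectic
cobordism. Semipositivity is not assumed. Polyfolds are replaced by a
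generic almost complex structure on a monotone line bundle, and the
compactness theorem of symplectic field theory by the coarea formula.
\end{abstract}

\maketitle

\section{Introduction}

A contact form $\alpha$ on a closed manifold $M$ has a Reeb vector field
$R$, characterised by $\alpha(R)=1$ and $i_R\rmd\alpha=0$. The question
whether $R$ has a periodic orbit goes back to Weinstein \cite{wein79}, and
Taubes \cite{taub07} answered it in dimension $3$. The {\bf strong
Weinstein conjecture} of Abbas--Cieliebak--Hofer \cite{ach05} predicts a
{\bf null-homologous Reeb link}. This is a non-empty finite collection of
periodic orbits, possibly multiply covered, whose classes add up to zero in
$H_1(M;\Z)$. The sum of the periods is the {\bf total action} of the link.

Building on McDuff \cite{mcd91} and Hofer \cite{hofe93},
Geiges--Zehmisch \cite{gz12} found such links in the concave boundary of
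certain semipositive cobordisms. Suhr--Zehmisch \cite{sz17} removed
semipositivity and obtained the following result. The terminology is
recalled in Section~\ref{sec:def}.

\begin{thm}[Suhr--Zehmisch]\label{thm:main}
Let $(W,\omega)$ be a symplectic cobordism with an essential local
foliation by holomorphic spheres of area $\pi\varrho^2$. If the concave
boundary $(M,\alpha)$ is non-empty, it carries a null-homologous Reeb link
of total action strictly less than $\pi\varrho^2$. If the concave boundary
is empty, so is the convex boundary.
\end{thm}

The proof in \cite{sz17} integrates over branched orbifolds obtained from
the polyfold theory of Hofer--Wysocki--Zehnder \cite{hwz17}. It then
applies the compactness theorem of \cite{behwz03} to non-degenerate
approximations of $\alpha$. Polyfolds are needed there because of multiply
covered spheres of negative Chern number. Other ways of handling these
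spheres are known. The method of Cieliebak--Mohnke \cite{cm07}, which Wendl
\cite{wen14} applied to a related problem, requires Donaldson
hypersurfaces, domain dependent perturbations and tangency conditions.
Global Kuranishi charts \cite{ams21,hs22} require gluing and a virtual
class.

The proof given here uses none of these tools. From the theory of
holomorphic curves it needs only the classical facts listed in
Section~\ref{subsec:curves}. The main step is the following statement, in
which a {\bf curve} is a holomorphic stable map of genus zero with one
marked point, and $\ev$ is evaluation at that point.

\begin{thm}\label{thm:cover}
Let $Y$ be the interior of a compact connected manifold, $\omega$ a
symplectic form on $Y$, $J$ an almost complex structure tamed by $\omega$,
and $A\in H_2(Y;\Z)$. Assume:
\begin{itemize}
\item[(i)] For each compact set $C\subset Y$, the curves of class $A$ with
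$\ev\in C$ are all contained in one compact subset of $Y$.
\item[(ii)] For some $p\in Y$ there is exactly one curve of class $A$ with
$\ev=p$, and it is a leaf $b\times\C P^1$ of an open subset of $(Y,J)$ of
the form $(B\times\C P^1,J_B\oplus\rmi)$.
\end{itemize}
Then every point of $Y$ lies on a curve of class $A$.
\end{thm}

The idea is to replace $Y$ by the total space of a line bundle $L$ chosen
to make this space monotone, so that the troublesome spheres do not occur.
A curve in $L$ is a curve $u$ in $Y$ together with a holomorphic section
of $u^*L$. We restore compactness by prescribing finitely many polynomial
moments of the section. Moments are integrals of $2$-forms, so they can be
read off from the underlying simple curve and its multiplicities. The usual
pseudocycle argument therefore applies, and the resulting degree is
non-zero by B\'ezout's theorem.

The overall strategy of following a family of spheres through the cobordism
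is that of \cite{grom85,mcd91,gz12,sz17}. Holomorphic sections of a
positive bundle $u^*L$ appear as auxiliary data in Siebert \cite{sie99} and
Abouzaid--McLean--Smith \cite{ams21}; the latter normalise them by
integrals of quadratic expressions. Curves in total spaces of line bundles
are described in \cite[Section 2]{rab24}, and Albers--Frauenfelder
\cite{af14} use very negative line bundles to make spheres disappear. We
have not found the reduction to the monotone case by moments in the
literature. To produce Reeb orbits we regard level sets of holomorphic
curves as approximate flow lines, a point of view taken by Fish--Hofer
\cite{fh18} and Prasad \cite{pra21} in a more general setting.

Section~\ref{sec:def} contains the definitions and the quoted results.
Theorem~\ref{thm:cover} is proved in Sections~\ref{sec:bundle}
and~\ref{sec:moduli}. Reeb links are constructed in
Section~\ref{sec:links}, and Theorem~\ref{thm:main} is deduced in
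Section~\ref{sec:proof}.

\section{Definitions}\label{sec:def}

\subsection{Cobordisms}

A {\bf symplectic cobordism} is a compact connected symplectic manifold
$(W,\omega)$ with $\partial W=M\sqcup M_+\sqcup M_0$, where each part may
be empty. The {\bf concave boundary} $M$ and the {\bf convex boundary}
$M_+$ have contact forms $\alpha$, $\alpha_+$ and collars
\[
\big([0,\varepsilon)\times M,\rmd(\rme^a\alpha)\big)\;,\qquad
\big((-\varepsilon,0]\times M_+,\rmd(\rme^a\alpha_+)\big)\;.
\]
The part $M_0$ is described below. Attaching the {\bf concave end}
$\big((-\infty,0]\times M,\rmd(\rme^a\alpha)\big)$ gives the
{\bf completion} $(W',\omega)$. An almost complex structure on the end is
{\bf cylindrical} if it is independent of $a$, maps $\partial_a$ to $R$,
and restricts to a $\rmd\alpha$-compatible structure on $\ker\alpha$. The
same term is used near $M_+$.

\subsection{Essential foliations}\label{subsec:ess}

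A {\bf local foliation by holomorphic spheres} of area $\pi\varrho^2$ is a
codimension zero symplectic embedding of
$(B\times\C P^1,\omega_B+\varrho^2\omega_{\fs})$ into $W$ with
$\partial B\times\C P^1=M_0$. Here $\omega_{\fs}$ gives area $\pi$ to a
projective line. The foliation comes with a compatible almost complex
structure $J_B\oplus\rmi$, whose compatible extensions to $W'$ are called
{\bf admissible}. It is {\bf essential} if, for some $*\in B$ and every
admissible structure, each nodal holomorphic sphere without constant
components that represents $A=[*\times\C P^1]$ and meets $B\times\C P^1$ is
a leaf $b\times\C P^1$, covered once.

We keep two conventions of \cite[Section 4]{sz17}. First, the set-up
includes an admissible $J$ that is cylindrical on the concave end and near
$M_+$; we fix one. Second, as in \cite[Section 4.2]{sz17}, the definition
is applied to a stable map by collapsing its constant components, so
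several branches may meet at a node. Being essential will thus be used in
the following form, and for the fixed $J$ only:
\begin{itemize}
\item[(E)] Every curve of class $A$ that meets $B\times\C P^1$ is a leaf.
\end{itemize}

\subsection{Stable curves}\label{subsec:curves}

Let $(X,J)$ be an almost complex manifold without boundary. A curve
$c\colon S\to X$ is defined on a tree of spheres with one marked point,
and is taken up to isomorphism. Each constant component carries at least
three special points, so a curve with a node has at least two non-constant
components. A curve is {\bf simple} if its non-constant components are not
multiply covered and have distinct images. A {\bf simple sphere} is a
simple curve without nodes. Non-constant holomorphic spheres have finite
fibres and finitely many critical points \cite[Lemma 2.4.1]{ms12}.

Suppose that a closed $2$-form tames $J$ on a compact set $K\subset X$. We
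quote three results from \cite{ms12}. They are stated there for closed
targets, but the proofs only need the curves to stay in a compact set.

\begin{itemize}
\item[(C)] {\it Compactness} \cite[Theorems 5.3.1 and 5.5.5]{ms12}.
If $J_\nu\to J$ in $C^\infty$, any sequence of $J_\nu$-curves in $K$ of a
fixed class has a subsequence that Gromov converges to a $J$-curve of that
class. The images converge in the Hausdorff sense, and the values at the
marked point converge. Since no energy is lost, the integral of any smooth
$2$-form, closed or not, converges too. If the limit has no node, the
convergence is in $C^\infty$ after reparametrisation.

\item[(R)] {\it Reduction} \cite[Section 2.5 and Proposition 6.1.2]{ms12}.
For each curve $c$ there is a simple curve $c'$ with the same image and
the same value at the marked point. Adding up covering degrees gives
integer weights $w_i\geq1$ for its non-constant components $c_i'$ such that
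\[
\int c^*\Theta=\sum_iw_i\int(c_i')^*\Theta
\]
for all $2$-forms $\Theta$. Unless $c$ is a simple sphere, either $c'$ has
a node or some weight is greater than $1$.

\item[(T)] {\it Transversality} \cite[Chapter 3 and Theorem 6.2.6]{ms12}.
There are $J_\nu\to J$ in $C^\infty$ such that the simple $J_\nu$-curves in
$\Int K$ of any given combinatorial type, with $e$ nodes and total Chern
number $\kappa$, form a transversely cut out manifold of dimension
\[
\dim X+2\kappa-4-2e\;.
\]
For an arbitrary $J$, the space of simple spheres is a manifold of this
dimension, with $e=0$, wherever the linearised Cauchy--Riemann operator is
onto. There it has a canonical orientation, which varies continuously
with~$J$.
\end{itemize}

\section{A monotone line bundle}\label{sec:bundle}

In this section and the next we prove Theorem~\ref{thm:cover}. Write
$\dim Y=2n$, and suppose that $y_\infty\in Y$ lies on no curve of class
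$A$. Choose a connected, relatively compact open set $O$ containing $p$ and
$y_\infty$. By (i) there is a compact set $K\subset Y$ whose interior
contains $\overline O$ and all curves of class $A$ with
$\ev\in\overline O$.

\subsection{The total space}\label{subsec:total}

Taming $J$ on $K$ is an open condition, and $H^2(Y;\R)$ is finite
dimensional. So we may perturb $\omega$ to a rational class and rescale it
to get a closed form $\sigma$ of integral class that tames $J$ on $K$ and
has $\sigma(A)\geq2$. Let $L\to Y$ be a Hermitian line bundle with
Hermitian connection such that
\[
c_1(L)=[\sigma]-c_1(TY)
\]
in real cohomology. By (ii) we have $c_1(TY)(A)=2$, and hence
\[
d:=c_1(L)(A)\geq0\;.
\]

For $s\geq1$ let $P=\C P^{s-1}$ be the space of lines in $\C^s$, and put
\[
X=\big\{(y,\ell,\phi)\;\big|\;y\in Y,\ \ell\in P,\
\phi\in\Hom(\ell,L_y)\big\}\;.
\]
This is the total space of the Hermitian line bundle $L\otimes\OO(1)$ over
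$Y\times P$. For $s=1$ it is $L$ itself. Give $\OO(1)$ its Chern
connection, and let $J_0$ be the almost complex structure on $X$ that
equals $\rmi$ on the fibres and $J\oplus\rmi$ on the horizontal spaces.
Denote by $\widehat K$ the closed unit disc bundle over $K\times P$. We
suppress pull-backs of forms to $X$.

\begin{lem}\label{lem:monotone}
The class $c_1(TX)$ is represented by a closed form $\Omega$ that tames
$J_0$ on $\widehat K$.
\end{lem}

\begin{proof}
The splitting $TX=TY\oplus TP\oplus\big(L\otimes\OO(1)\big)$ shows that
$c_1(TX)$ is represented by $\sigma'=\sigma+\frac{s+1}{\pi}\omega_{\fs}$.
This form tames $J\oplus\rmi$ on $K\times P$. Let $\theta$ be the angular
$1$-form of the connection and $\rho=|\phi|$. The form
$\frac12\rho^2\theta$ is smooth on $X$, and
\[
\rmd\big(\tfrac12\rho^2\theta\big)
=\rho\,\rmd\rho\wedge\theta+\tfrac12\rho^2\,\rmd\theta\;.
\]
The first term is the area form on the fibres and annihilates horizontal
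vectors. The form $\rmd\theta$ comes from the base. Hence
$\Omega=\sigma'+\epsilon\,\rmd(\frac12\rho^2\theta)$ tames $J_0$ on
$\widehat K$ for small $\epsilon>0$.
\end{proof}

We write $A$ also for the class $(A,0)\in H_2(Y\times P)=H_2(X)$, and let
$\ev$ of a curve in $X$ be the $Y$-coordinate of its value at the marked
point. Consider a $J_0$-curve $c=(u,\ell,\phi)$ of class $A$. The map
$\ell$ is holomorphic of degree zero, hence constant. The map $u$ is
$J$-holomorphic, and for $\zeta\in\ell$ the section $\eta=\phi(\zeta)$ of
$u^*L$ is holomorphic for the pulled back connection. Conversely, all such
data define a $J_0$-curve. On a component where $u$ is constant, $\eta$ is
constant as well. Thus $c$ is stable if and only if $u$ is.

\subsection{Moments}

A {\bf fibre polynomial} of degree $k\geq1$ is a smooth function
$f\colon L\to\C$ whose restriction to each fibre is a homogeneous complex
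polynomial of degree $k$. The corresponding {\bf moment} of a section
$\eta$ of $u^*L$ is $\int_Sf(\eta)\,u^*\omega$.

\begin{lem}\label{lem:moments}
There are $\delta>0$, $m>d$, and fibre polynomials $f_1,\ldots,f_m$ such
that
\[
\max_{1\leq j\leq m}\Big|\int_Sf_j(\eta)\,u^*\omega\Big|\geq\delta
\]
for every curve $u\colon S\to Y$ of class $A$ with $\ev(u)\in\overline O$
and every holomorphic section $\eta$ of $u^*L$ with $\max|\eta|\geq1$.
\end{lem}

\begin{proof}
By homogeneity it suffices to treat $\max|\eta|=1$. Choose a sequence
$f_1,f_2,\ldots$ of fibre polynomials that is, in each degree, uniformly
dense on the unit disc bundle over $K$. Suppose that for every $m>d$ the
claim fails for $f_1,\ldots,f_m$ and $\delta=1/m$. Apply (C) in $X=L$, as
Lemma~\ref{lem:monotone} allows. In the limit we obtain a pair $(u,\eta)$
with $\max|\eta|=1$ all of whose moments vanish.

Let $S'$ be the union of the components on which $u$ is non-constant and
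$\eta$ is not identically zero. It is non-empty, because $S$ is connected,
$A\neq0$, and $\eta$ is constant on the components where $u$ is. On $S'$
the section $\eta$ has finitely many zeros, while $u$ has finite fibres and
infinite image. So there is $y\in u(S')$ such that $\eta$ has no zero on
the finite set $Z=S'\cap u^{-1}(y)$.

Trivialise $L$ near $y$. The positive powers of any element of a torus come
arbitrarily close to the identity. Hence there is $k\geq1$ with
$\operatorname{Re}\eta^k>0$ on $Z$. By compactness this inequality also
holds on $S'\cap u^{-1}(U)$ for a neighbourhood $U$ of $y$. Take a function
$\beta\geq0$ with compact support in $U$ and $\beta(y)=1$, and put
$f(y',w)=\beta(y')\,w^k$. Components outside $S'$ do not contribute to the
moment of $f$. On $S'$ the form $u^*\omega$ is positive off a finite set.
So the moment has positive real part, a contradiction.
\end{proof}

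\section{The moduli space}\label{sec:moduli}

Fix $\delta$ and $f_1,\ldots,f_m$ as in Lemma~\ref{lem:moments}, with
degrees $k_1,\ldots,k_m$. We shall impose $m$ complex equations, whereas
the sections of $L$ over the leaf have only $d+1$ parameters. The factor
$P$ makes up the difference: from now on
\[
s=m-d\;.
\]
Then $\dim X=2n+2s$ and $c_1(TX)(A)=d+2$. By (T), the expected dimension of
the space of simple spheres of class $A$ in $X$ is
\begin{equation}\label{eq:dim}
(2n+2s)+2(d+2)-4=2n+2m\;.
\end{equation}

\subsection{The constraint}\label{subsec:constraint}

Let $\PP$ be the finite dimensional vector space of tuples
$q=(q_1,\ldots,q_m)$, where $q_j$ is a homogeneous polynomial of degree
$k_j$ on $\C^s$. Given $(y,\ell,\phi)\in X$, extend $\phi$ to a linear map
$\C^s\to L_y$ that vanishes on $\ell^\perp$. This defines a smooth map
\[
g\colon X\longrightarrow\PP\;,\qquad
g(y,\ell,\phi)=(f_1\circ\phi,\ldots,f_m\circ\phi)\;.
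\]
Let $q\in\PP$. Let $c$ be a curve of class $A$ for any almost complex
structure on $X$, and let $\ell_c$ be the $P$-coordinate of its value at
the marked point. We call $c$ a {\bf solution} if
\begin{equation}\label{eq:constraint}
\Big(\int c^*(g\,\omega)-q\Big)\Big|_{\ell_c}=0\;.
\end{equation}
By (C), a Gromov limit of solutions is a solution.

On any smooth family of curves, the left hand side of
\eqref{eq:constraint} is a smooth section of the pull-back of the bundle
$\OO(k_1)\oplus\ldots\oplus\OO(k_m)$ over $P$. Restriction to a line maps
$\PP$ onto the corresponding fibre of this bundle. So by Sard's theorem,
for almost every $q$ the section is transverse to zero, and its zero set
has codimension $2m$. The same holds if the components of the curves are
given fixed weights in the integral.

Call $q$ {\bf small} if $|q_j(\zeta)|<\delta$ for all $j$ and all unit
vectors $\zeta\in\C^s$. The small $q$ form a non-empty open set.

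\begin{lem}\label{lem:inside}
If $q$ is small, every $J_0$-holomorphic solution with $\ev\in\overline O$
lies in $\Int\widehat K$.
\end{lem}

\begin{proof}
Let $(u,\ell,\phi)$ be such a solution. Then $u$ lies in $\Int K$. Choose a
unit vector $\zeta\in\ell$ and put $\eta=\phi(\zeta)$, so that
$|\eta|=|\phi|$. Equation \eqref{eq:constraint} reads
\begin{equation}\label{eq:poly}
\int f_j(\eta)\,u^*\omega=q_j(\zeta)\;,\qquad j=1,\ldots,m\;.
\end{equation}
Lemma~\ref{lem:moments} now gives $\max|\eta|<1$.
\end{proof}

\subsection{Solutions over the leaf}

\begin{lem}\label{lem:bezout}
For almost every $q$ there are exactly $k_1\cdots k_m$ solutions for $J_0$
with $\ev=p$. They are embedded spheres with surjective linearised
operator. At each of them the constraint \eqref{eq:constraint} and the
equation $\ev=p$ are jointly transverse, and all have the same sign.
\end{lem}

\begin{proof}
Let $u_0$ be the leaf through $p$, and let $V\cong\C^{d+1}$ be the space of
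holomorphic sections of $u_0^*L\cong\OO(d)$. By (ii), the $J_0$-curves of
class $A$ with $\ev=p$ are the embedded spheres $c=(u_0,\ell,\phi)$ with
$\phi\in\Hom(\ell,V)$. Writing $\ell=\C\zeta$ and $\eta=\phi(\zeta)$
identifies the set of these curves with the connected complex manifold
\[
F=\big\{[\eta:\zeta]\;\big|\;\zeta\neq0\big\}
\subset\mathbb P(V\oplus\C^s)=\C P^m\;.
\]

The linearised operator $D_c$ preserves the sections of the vertical
subbundle of $c^*TX$. On these it is the Dolbeault operator of $\OO(d)$. On
the quotient it induces the linearised operator of $(u_0,\ell)$ in
$Y\times P$. Since $J$ is a product near the leaf, this is the Dolbeault
operator of $\OO(2)\oplus\OO^{\oplus(n+s-2)}$. Both operators are onto.
Therefore $D_c$ is onto, and $\ker D_c$ maps onto the holomorphic sections
of the quotient, which span every fibre. Thus, near $F$, the space of
simple spheres is an oriented manifold of dimension $2n+2m$ on which $\ev$
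is a submersion. This orients the fibre $F=\ev^{-1}(p)$. As $F$ is
connected, the orientation is either the complex one or its opposite.

On $F$ the constraint is the system \eqref{eq:poly} with $u=u_0$. It
consists of $m$ homogeneous polynomial equations in $(\eta,\zeta)$ of
degrees $k_1,\ldots,k_m$. By Lemma~\ref{lem:moments} they have no common
zero in $\C P^m$ with $\zeta=0$. For almost every $q$ the zeros in $F$ are
transverse, by Section~\ref{subsec:constraint}. B\'ezout's theorem shows
that there are $k_1\cdots k_m$ of them. The equations are holomorphic, so
the signs agree.
\end{proof}

\subsection{The degree}

\begin{proof}[{\bf Proof of Theorem~\ref{thm:cover}}]
Choose $J_\nu\to J_0$ as in (T) for the compact set $\widehat K$. Then
choose a small $q$ for which Lemma~\ref{lem:bezout} holds and the
constraint is transverse on every manifold of simple $J_\nu$-curves in
$\Int\widehat K$, for every $\nu$ and every choice of weights. This is
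possible because only countably many null sets have to be avoided.

For large $\nu$ the form $\Omega$ tames $J_\nu$ on $\widehat K$. Moreover,
the $J_\nu$-holomorphic solutions contained in $\widehat K$ have the
following properties:
\begin{itemize}
\item[(a)] Those with $\ev\in\overline O$ lie in $\Int\widehat K$.
\item[(b)] None has $\ev=y_\infty$.
\item[(c)] Those with $\ev=p$ are $k_1\cdots k_m$ embedded spheres, which
are transversely cut out and have the same sign.
\end{itemize}
Indeed, if (a) or (b) failed for infinitely many $\nu$, the limit provided
by (C) would contradict Lemma~\ref{lem:inside} or the choice of $y_\infty$.
For (c), any sequence of solutions in $\widehat K$ with $\ev=p$ and
$\nu\to\infty$ has a subsequence converging to one of the spheres in
Lemma~\ref{lem:bezout}. The convergence is smooth, as the limit has no
node. These spheres lie in $\Int\widehat K$, and by the implicit function
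theorem each of them continues to a unique nearby $J_\nu$-solution with
$\ev=p$, of the same sign.

Fix such a $\nu$. Let $\NN$ be the set of $J_\nu$-solutions in
$\Int\widehat K$ that are simple spheres and have $\ev\in O$. By
\eqref{eq:dim} it is an oriented manifold of dimension $2n$. Let
$\Lambda\subset O$ be the set of limits of $\ev$ along sequences that leave
every compact subset of $\NN$. Then $\Lambda$ is closed in $O$, and
$\ev\colon\NN\to O$ is proper over $O\setminus\Lambda$. By (C) and (a),
every point of $\Lambda$ equals $\ev(c)$ for a solution $c$ in
$\Int\widehat K$ that is not a simple sphere. In particular, (b) and (c)
give $y_\infty,p\notin\Lambda$.

Reduce such a solution $c$ to a weighted simple curve $c'$ by (R). Since
$\Omega$ represents $c_1(TX)$ and tames $J_\nu$, each non-constant
component of $c'$ has positive Chern number. So the unweighted total Chern
number of $c'$ is at most $d+2$, and it is strictly smaller if some weight
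exceeds $1$. If all weights equal $1$, then $c'$ has a node. In both cases
(T) and \eqref{eq:dim} place $c'$ in a manifold of dimension at most
$2n+2m-2$. By (R), the curve $c'$ satisfies the weighted form of
\eqref{eq:constraint}, which lowers the dimension by $2m$. Consequently
$\Lambda$ is covered by countably many smooth images of manifolds of
dimension at most $2n-2$.

A generic path in $O$ from $p$ to $y_\infty$ therefore misses $\Lambda$. So
the two points lie in the same component of $O\setminus\Lambda$, over which
the proper map $\ev$ has a degree. This degree is $\pm k_1\cdots k_m$ by
(c) and zero by (b). This contradiction proves the theorem.
\end{proof}

\section{Reeb links}\label{sec:links}

We return to the completion $(W',\omega,J)$ of Section~\ref{sec:def} and
put $E=\pi\varrho^2$. The contact form $\alpha$ may be degenerate.

\begin{prop}\label{prop:link}
Suppose that for every $r>0$ a non-constant holomorphic sphere of area at
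most $E$ meets $(-\infty,-r]\times M$. Then $(M,\alpha)$ has a
null-homologous Reeb link of total action strictly less than $E$.
\end{prop}

Give $M$ the metric in which $R$ is a unit vector orthogonal to
$\ker\alpha$ and which equals $\rmd\alpha(\,\cdot\,,J\,\cdot\,)$ on
$\ker\alpha$. The {\bf defect} of a loop $\gamma\colon\R/T\Z\to M$ with
$\alpha(\dot\gamma)=1$ is
\[
\Delta(\gamma)=\int_0^T\big|\dot\gamma-R(\gamma)\big|^2\;.
\]

\begin{lem}\label{lem:slice}
There is $E'<E$ with the following property. If a non-constant holomorphic
sphere of area at most $E$ meets $(-\infty,-r]\times M$, then there are
$N\geq1$ loops $\gamma_i\colon\R/T_i\Z\to M$ with $\alpha(\dot\gamma_i)=1$
and
\[
\sum_i[\gamma_i]=0\;,\qquad\sum_iT_i\leq E'\;,\qquad
\sum_i\Delta(\gamma_i)\leq E'/r\;.
\]
\end{lem}

\begin{proof}
Extend $\rme^a\alpha$ from the concave end to a $1$-form $\lambda$ on $W'$.
Since $W$ is compact, there is $C>0$ with $-\rmd\lambda\leq C\omega$ on all
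complex lines over $W$. Let $u$ be a sphere as in the statement, with area
$E_-$ in $(-\infty,0)\times M$ and $E_+$ in $W$. Then
$0=\int u^*\rmd\lambda\geq E_--CE_+$. Hence $u$ meets $W$, and
\[
E_-\leq E':=\frac{C}{1+C}\,E\;.
\]

Over the concave end write $u=(a,v)$, and let $j$ be the complex structure
of the domain. The Cauchy--Riemann equation says that
\begin{equation}\label{eq:cr}
v^*\alpha=-\rmd a\circ j
\end{equation}
and that the $\ker\alpha$-component of $\rmd v$ is complex linear. In
particular $v^*\rmd\alpha\geq0$.

Let $t\in(-r,0)$ be a regular value of $a$. The level set $\{a=t\}$ is
non-empty because the sphere is connected, and it bounds the compact
surface $\{a\leq t\}$. Let $\tau$ be the vector field tangent to the level
set with $v^*\alpha(\tau)=1$. By \eqref{eq:cr} it exists and satisfies
$\rmd a(-j\tau)=1$, so it gives the boundary orientation. The orbits of
$\tau$ are mapped by $v$ to loops $\gamma_i$ with $\alpha(\dot\gamma_i)=1$
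and $\sum[\gamma_i]=0$. Denote their total period by $h(t)$ and their total
defect by $\Delta(t)$. Stokes' theorem gives
\[
h(t)=\int_{\{a\leq t\}}v^*\rmd\alpha\;,\qquad
\rme^th(t)=\int_{\{a\leq t\}}u^*\omega\leq E'\;.
\]
So $h$ is non-decreasing, and letting $t\to0$ yields
\[
h(t)\leq\int_{\{a<0\}}v^*\rmd\alpha\leq E'\;.
\]

On the pair $(-j\tau,\tau)$ the form $\rmd a\wedge v^*\alpha$ takes the
value $1$, and $v^*\rmd\alpha$ takes the value $|\dot\gamma_i-R|^2$. By the
coarea formula,
\[
\int_{-r}^0\Delta(t)\,\rmd t\leq\int_{\{a<0\}}v^*\rmd\alpha\leq E'\;.
\]
Hence $\Delta(t)\leq E'/r$ for some regular value $t$.
\end{proof}

\begin{proof}[{\bf Proof of Proposition~\ref{prop:link}}]
There is $C'>0$ such that every loop $\gamma$ in $M$ satisfies
\[
\int_\gamma\alpha\leq C'\operatorname{length}(\gamma)^2\;.
\]
For short loops this follows from Stokes' theorem on a cone in a chart. For
the others it follows from $\int_\gamma\alpha\leq\operatorname{length}(\gamma)$.
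If $\gamma$ has period $T$ and $\alpha(\dot\gamma)=1$, the Cauchy--Schwarz
inequality turns this into $T\leq C'T\big(T+\Delta(\gamma)\big)$. That is,
\[
T+\Delta(\gamma)\geq1/C'\;.
\]

Apply Lemma~\ref{lem:slice} along a sequence $r\to\infty$. For large $r$
all periods are at least $1/(2C')$, so there are at most $2C'E'$ loops.
After passing to a subsequence, the number of loops is constant and their
periods $T_i^r$ converge to limits $T_i>0$. The rescaled loops
$x_i^r(t)=\gamma_i^r(T_i^rt)$ satisfy
\[
\dot x_i^r-T_i^rR(x_i^r)\longrightarrow0\quad\text{in }L^2(\R/\Z)\;.
\]
In particular they are equicontinuous. A further subsequence converges
uniformly to loops $x_i$, and integrating the last formula in charts gives
$\dot x_i=T_iR(x_i)$. Uniformly close loops are homotopic, so
$\sum[x_i]=0$. The $x_i$ thus form a null-homologous Reeb link of total
action $\sum T_i\leq E'<E$.
\end{proof}

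\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Let $Y=W'\setminus\partial W'$ and $A=[*\times\C P^1]$. Condition (ii) of
Theorem~\ref{thm:cover} holds by (E), for any point $p$ on a leaf over an
interior point of $B$ near $*$.

Let $U_+$ be a collar of $M_+$ on which $J$ is cylindrical. No non-constant
holomorphic sphere in $Y$ meets $U_+$. Indeed, the analogue of
\eqref{eq:cr} shows that the collar coordinate is subharmonic along such a
sphere. By the maximum principle the sphere would lie entirely in $U_+$,
where $\omega$ is exact. Hence no curve of class $A$ meets $U_+$.

Suppose that, for some $r>0$, no curve of class $A$ meets
$U_-=(-\infty,-r)\times M$. This holds trivially if $M$ is empty. We check
condition (i). Given a compact set $C\subset Y$, choose an open collar $B_0$
of $\partial B$ such that $U_0=B_0\times\C P^1$ is disjoint from $C$. By
(E), a curve of class $A$ that meets $U_0$ is contained in $U_0$. So all
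curves of class $A$ with $\ev\in C$ lie in
\[
W'\setminus(U_-\cup U_+\cup U_0)\;,
\]
which is a compact subset of $Y$. By Theorem~\ref{thm:cover}, curves of
class $A$ cover $Y$. As they avoid $U_-$ and $U_+$, both $M$ and $M_+$ are
empty.

This proves the second assertion. It also shows that, if $M$ is non-empty,
curves of class $A$ meet $(-\infty,-r)\times M$ for every $r>0$. The image
of such a curve is the union of the images of its non-constant components,
each of which has area at most $\omega(A)=\pi\varrho^2$.
Proposition~\ref{prop:link} now gives a null-homologous Reeb link of total
action strictly less than $\pi\varrho^2$. \qed

\end{document}
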